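\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\U{U_q(\mathfrak{g})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

\title{The Isomorphism Problem for the Quantum Kac--Moody Algebras $\U$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the isomorphism problem for the algebras $\U$, where $\mathfrak g$ is any indecomposable symmetrizable Kac--Moody algebra and $q$ is not a root of unity. Two such algebras are isomorphic if and only if they are isomorphic as Hopf algebras.
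\end{abstract}

\section{Introduction}

A symmetrizable Kac--Moody algebra $\mathfrak g$ determines its Cartan matrix, by the conjugacy theorem of Peterson and Kac \cite{pk}. This paper concerns the corresponding question for the quantized enveloping algebra $\U$. If the coproduct is given, the Chevalley generators can be located among the skew-primitive elements, as in the work of Chin and Musson \cite{cm}. We assume that only the multiplication is given.

Li and Yu \cite[Problems 1.1, 1.2]{ly} recorded the following two problems.
\begin{enumerate}
\item Decide when two quantized enveloping algebras are isomorphic as algebras.
\item Describe the algebra automorphisms of $\U$.
\end{enumerate}
They state the first problem for a fixed $\mathfrak g$. They treat it for $\mathfrak{sl}_2$ and report a solution for $\mathfrak{sl}_n$. Xi \cite{xi} studied it for two algebras with the same Cartan matrix of finite type. Alev and Chamarie \cite{ac} solved the second problem for $\mathfrak{sl}_2$, and Yakimov \cite{yakimov} solved both problems for the positive part of $\U$ in finite type. We know of no earlier solution of the first problem for an infinite-dimensional $\mathfrak g$, even an affine one.

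In Theorem \ref{thm:iso} we solve the first problem for all indecomposable symmetrizable Cartan matrices and all $q$ that are not roots of unity. The Cartan matrix, the parameter and the torus may all differ between the two algebras. Theorem \ref{thm:conj} is a quantum version of the theorem of Peterson and Kac. On the second problem our result is partial: Theorem \ref{thm:aut} describes the automorphisms modulo those that fix the torus pointwise.

The torus of $\U$ is easy to recover, since it is the group of units modulo scalars. The difficulty is that its weights on $\U$ fill a whole lattice, so they do not show where the roots are. Our main tool for finding the roots is a factorization of the Drinfeld pairing. We show that a module whose weights lie on one side of a hyperplane, with a generic vector on top, splits this pairing into two factors. This is impossible if the hyperplane contains a root, real or imaginary. Factorizations of $R$-matrices by slope are familiar from \cite{kt} and \cite{negut}, and related decompositions of the positive part occur in \cite{aah} and \cite{tw}. The quantum affine algebras without a degree operator need a separate argument, which uses a finite-dimensional module together with the integrable highest weight modules.

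\section{The algebra $\U$}

All algebras are over a field $\F$ of characteristic $0$. The letters $q$ and $q'$ denote nonzero elements of $\F$ that are not roots of unity. Our terminology for root systems is that of \cite{kac}.

\begin{definition} \rm
Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of order $n$. Let $d_1,\ldots,d_n$ be the relatively prime positive integers for which $(d_iA_{ij})$ is symmetric. Put $Q=\bigoplus_i\Z\alpha_i$ and $Q_+=\sum_i\Z_{\ge0}\alpha_i$, and give $Q$ the bilinear form $(\alpha_i,\alpha_j)=d_iA_{ij}$. We write $\Delta_+\subseteq Q_+$ for the set of positive roots of the Kac--Moody algebra $\mathfrak g$ of $A$, and $W$ for its Weyl group.

A \emph{datum} $(A,Y)$ consists of $A$, a free abelian group $Y\supseteq Q$ of finite rank, and an extension of the form to a bilinear map $Y\times Q\to\Z$, such that
\[
s_i(\eta):=\eta-d_i^{-1}(\eta,\alpha_i)\alpha_i\in Y\qquad(\eta\in Y,\ 1\le i\le n).
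\]
The reflections $s_i$ give an action of $W$ on $Y$ that preserves the pairing. An \emph{isomorphism of data} from $(A',Y')$ to $(A,Y)$ is a group isomorphism $Y'\to Y$ that maps the simple roots onto the simple roots and preserves the pairing.
\end{definition}

One may always take $Y=Q$. The $Y$-regular root data of \cite{lusztig} give further examples, with $\alpha_i$ identified with $d_i$ times the $i$th simple coroot. Thus the versions of $\U$ with and without degree operators are both included.

\begin{definition} \rm
Let $(A,Y)$ be a datum and put $q_i=q^{d_i}$. The algebra $U=U_q(A,Y)$ has generators $E_i,F_i$ $(1\le i\le n)$ and $K_\eta$ $(\eta\in Y)$. With $K_i=K_{\alpha_i}$, its relations are
\begin{enumerate}
\item[(R1)] $K_0=1$ and $K_\eta K_\zeta=K_{\eta+\zeta}$,
\item[(R2)] $K_\eta E_iK_{-\eta}=q^{(\eta,\alpha_i)}E_i$ and $K_\eta F_iK_{-\eta}=q^{-(\eta,\alpha_i)}F_i$,
\item[(R3)] $E_iF_j-F_jE_i=\delta_{ij}\dfrac{K_i-K_i^{-1}}{q_i-q_i^{-1}}$,
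\item[(R4)] $\displaystyle\sum_{k=0}^{1-A_{ij}}(-1)^k\genfrac[]{0pt}{}{1-A_{ij}}{k}_{q_i}E_i^{1-A_{ij}-k}E_jE_i^k=0$ \quad for $i\ne j$,
\item[(R5)] the relations (R4) with $F$ in place of $E$.
\end{enumerate}
The brackets are the symmetric Gaussian binomial coefficients. We make $U$ a Hopf algebra by
\[
\Delta K_\eta=K_\eta\otimes K_\eta,\quad
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
\end{definition}

Let $U'=U_{q'}(A',Y')$ be a second algebra of this kind. Objects attached to $U'$ carry a prime. We can now state our results.

\begin{theorem}
\label{thm:iso}
The following are equivalent.
\begin{enumerate}
\item[(i)] $U'$ and $U$ are isomorphic as $\F$-algebras.
\item[(ii)] $U'$ and $U$ are isomorphic as Hopf algebras.
\item[(iii)] The data $(A',Y')$ and $(A,Y)$ are isomorphic, and either $q'=q^{\pm1}$, or else $q'=-q^{\pm1}$ and $(Y,Q)\subseteq2\Z$.
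\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:conj}
Let $\varphi:U'\to U$ be an algebra isomorphism. Then there is a group isomorphism $g:Y'\to Y$ such that $\varphi(K'_\eta)\in\F^\times K_{g\eta}$ for all $\eta\in Y'$. Moreover $g=\pm wg_0$, where $w\in W$ and $g_0$ is an isomorphism of data.
\end{theorem}

\begin{remark} \rm
Take $Y=Q$ and $Y'=Q'$. Then $U'\cong U$ exactly when $A'=A$ after renumbering and $q'=\pm q^{\pm1}$, where the leading minus sign is allowed only if every $d_iA_{ij}$ is even. In particular, quantum affine algebras of different affine types are never isomorphic.
\end{remark}

\section{Preliminaries}

We first recall some standard facts; see \cite[Chs. 4, 6]{jantzen}, \cite[Chs. 1, 3]{lusztig} and \cite[\S2.1]{tan1}. Their proofs apply to every symmetrizable $A$ and every $q$ that is not a root of unity.

The algebra $U$ is $Q$-graded. It has an automorphism $\omega$ that exchanges $E_i$ with $F_i$ and sends $K_\eta$ to $K_{-\eta}$. Let $U^+$, $U^-$, $U^0$ be the subalgebras generated by the $E_i$, the $F_i$, the $K_\eta$ respectively. Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, $U^0$ is the group algebra of $Y$, and (R4) is a presentation of $U^+$. For $\gamma\in Q_+$, $x\in U^+_\gamma$ and $y\in U^-_{-\gamma}$ we write $|x|=|y|=\gamma$. The coproduct has the form
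\[
\Delta x=\sum x_{(1)}K_{|x_{(2)}|}\otimes x_{(2)},\qquad
\Delta y=\sum y_{(1)}\otimes y_{(2)}K_{-|y_{(1)}|},
\]
with homogeneous $x_{(k)}\in U^+$ and $y_{(k)}\in U^-$. The maps $r(x)=\sum x_{(1)}\otimes x_{(2)}$ and $r(y)=\sum y_{(1)}\otimes y_{(2)}$ are coassociative, and for $x,z\in U^+$ we have
\begin{equation}
\label{eq:r}
r(xz)=\sum q^{(|x_{(2)}|,|z_{(1)}|)}\,x_{(1)}z_{(1)}\otimes x_{(2)}z_{(2)}.
\end{equation}
The \emph{Drinfeld pairing} $\tau:U^+\times U^-\to\F$ vanishes on $(x,y)$ unless $|x|=|y|$. It satisfies $\tau(1,1)=1$, $\tau(E_i,F_i)=-(q_i-q_i^{-1})^{-1}$, and
\begin{gather}
\label{eq:tau}
\tau(x,y_1y_2)=\sum\tau(x_{(1)},y_1)\,\tau(x_{(2)},y_2),\\
\label{eq:double}
\sum\tau(x_{(1)},y_{(1)})\;y_{(2)}K_{-|y_{(1)}|}\,x_{(2)}
=\sum\tau(x_{(2)},y_{(2)})\;x_{(1)}K_{|x_{(2)}|}\,y_{(1)}.
\end{gather}
Equation (\ref{eq:double}) is the commutation rule of the Drinfeld double.

The next lemma is the quantum Gabber--Kac theorem. For $q$ an indeterminate it follows from \cite[\S33.1]{lusztig} and \cite[Thm. 9.11]{kac}. For specializations of Lusztig's integral form it is due to Tanisaki \cite{tan2}. We include a proof because we have defined $U$ by the relations (R4), (R5).

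\begin{lemma}
\label{lem:nondeg}
The pairing $\tau$ is nondegenerate, and
\begin{equation}
\label{eq:hilb}
\sum_{\gamma\in Q_+}(\dim U^+_\gamma)\,e^\gamma=\prod_{\gamma\in\Delta_+}(1-e^\gamma)^{-\mult\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\tau(x,U^-)=0$ for some nonzero $x\in U^+_\gamma$, and take $\gamma=\sum k_i\alpha_i$ of least height. This height is at least $2$. By (\ref{eq:tau}) and minimality, $r(x)=x\otimes1+1\otimes x$. Hence the antipode satisfies $S^2x=q^{-(\gamma,\gamma)}x$. Since $S^2$ is an algebra automorphism with $S^2E_i=q^{-(\alpha_i,\alpha_i)}E_i$, we get $(\gamma,\gamma)=\sum k_i(\alpha_i,\alpha_i)>0$. We contradict this by showing that $(\alpha_i,\gamma)\le0$ for each $i$.

Fix $i$. For homogeneous $z\in U^+$ let $\partial z\otimes E_i$ and $E_i\otimes\bar\partial z$ be the components of $r(z)$ in $U^+\otimes U^+_{\alpha_i}$ and $U^+_{\alpha_i}\otimes U^+$. Put $Dz=E_iz-q^{(\alpha_i,|z|)}zE_i$. Let $B$ be the subalgebra generated by the elements $D^kE_j$ with $j\ne i$ and $k\ge0$. The skew derivation $D$ preserves $B$, so $U^+=\sum_mBE_i^m$. By (R4), $D$ is locally nilpotent on $B$.

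Put $(m)=1+q_i^2+\cdots+q_i^{2m-2}$. From (\ref{eq:r}) we get $\partial B=0$ and $\partial(bE_i^m)=(m)\,bE_i^{m-1}$ for $b\in B$. Therefore $\ker\partial=B$, and so $x\in B$. Again from (\ref{eq:r}),
\[
\bar\partial Dz=(1-q^{2(\alpha_i,|z|)})z+q_i^2D\bar\partial z.
\]
As $\bar\partial x=0$, induction gives
\[
\bar\partial D^mx=(m)\bigl(1-q^{2(\alpha_i,\gamma)}q_i^{2m-2}\bigr)D^{m-1}x.
\]
Taking the least $m\ge1$ with $D^mx=0$, we find $(\alpha_i,\gamma)=-d_i(m-1)\le0$. This is the required contradiction. Since $\dim U^+_\gamma=\dim U^-_{-\gamma}$, the pairing is nondegenerate.

By (R4), $\dim U^+_\gamma$ is the corank of a matrix whose entries are Laurent polynomials in $q$, so it is at least its generic value. It is also the rank of the matrix of $\tau$ on monomials, so it is at most its generic value. Thus (\ref{eq:hilb}) follows from the generic case.
\end{proof}

\begin{lemma}
\label{lem:braid}
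For $1\le i\le n$ there is an automorphism $T_i$ of $U$ with $T_i(K_\eta)=K_{s_i\eta}$ and $T_i(U_\gamma)=U_{s_i\gamma}$.
\end{lemma}

\begin{proof}
First let $Y=Q$. For an indeterminate parameter $t$ these are Lusztig's automorphisms \cite[\S37.1]{lusztig}. Let $R$ be obtained from $\Q[t^{\pm1}]$ by inverting all $t^m-1$ $(m\ge1)$, and define $U_R$ by (R1)--(R5). By Lemma \ref{lem:nondeg}, each graded piece of the $R$-algebra presented by (R4) has fibers of constant dimension, so it is free. Hence $U_R$ embeds in the generic algebra. Lusztig's formulas show that $T_i^{\pm1}$ preserve $U_R$, and we specialize $t$ to $q$. For general $Y$ the formula $T_i(K_\eta)=K_{s_i\eta}$ extends this automorphism, because $s_i$ preserves the pairing.
\end{proof}

\begin{lemma}
\label{lem:units}
The algebra $U$ is a domain, and its units are the elements $cK_\eta$ with $c\in\F^\times$ and $\eta\in Y$.
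\end{lemma}

\begin{proof}
We use Feigin's homomorphisms. Given indices $i_1,\ldots,i_N$, let $\mathcal O$ be the skew polynomial ring in $t_1,\ldots,t_N$ with $t_lt_k=q^{(\alpha_{i_k},\alpha_{i_l})}t_kt_l$ for $k<l$. Iterate $r$ to map $U^+$ into $(U^+)^{\otimes N}$, and in the $k$th factor send $E_j$ to $\delta_{j,i_k}t_k$. By (\ref{eq:r}) this is an algebra homomorphism $U^+\to\mathcal O$. For $k_1<\cdots<k_m$, the coefficient of $t_{k_1}\cdots t_{k_m}$ in the image of $x$ is a nonzero multiple of $\tau(x,F_{i_{k_1}}\cdots F_{i_{k_m}})$. By Lemma \ref{lem:nondeg}, the indices can be chosen so that the map is injective on any given finite-dimensional subspace. Since $U^-\cong U^+$ and $\mathcal O\otimes\mathcal O$ is a domain, $U^-\otimes U^+$ is a domain.

Filter $U$ by giving $E_i,F_i$ degree $1$ and $K_\eta$ degree $0$. The associated graded algebra is an iterated skew Laurent extension of $U^-\otimes U^+$, hence a domain. Therefore $U$ is a domain and its units are those of $U^0$.
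\end{proof}

\begin{definition} \rm
Let $X=Q/\{\gamma\in Q\mid(Y,\gamma)=0\}$, and write $\bar\gamma$ for the image of $\gamma\in Q$ in this lattice. An element $u\in U$ has \emph{weight} $\xi\in X$ if $K_\eta uK_{-\eta}=q^{(\eta,\xi)}u$ for all $\eta\in Y$. We regard $X^*=\Hom(X,\R)$ as a subspace of $\Hom(Q,\R)$, and put
\[
C=\{\theta\in X^*\mid\theta(\alpha_i)>0\text{ for }1\le i\le n\}.
\]
The datum is called \emph{salient} if $C\ne\emptyset$.
\end{definition}

\begin{lemma}
\label{lem:salient}
If $(A,Y)$ is not salient, then $A$ is affine and $(Y,\delta)=0$, where $\delta$ is the least positive imaginary root.
\end{lemma}

\begin{proof}
In finite or indefinite type, \cite[Thm. 4.3]{kac} provides $\zeta\in Q$ with $(\zeta,\alpha_i)>0$ for all $i$, and then $(\zeta,\cdot)\in C$. In affine type the radical of the form on $Q$ is $\Z\delta$. If $(Y,\delta)\ne0$, then $X=Q$ and again $C\ne\emptyset$.
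\end{proof}

\begin{lemma}
\label{lem:g}
Let $\varphi:U'\to U$ be an algebra isomorphism. Then there are group isomorphisms $g:Y'\to Y$ and $\psi:X'\to X$ such that the following hold.
\begin{enumerate}
\item[(i)] $\varphi(K'_\eta)\in\F^\times K_{g\eta}$ for $\eta\in Y'$, and $\varphi(K'_j)=\pm K_{g\alpha'_j}$ for each $j$.
\item[(ii)] $g(Q')=Q$.
\item[(iii)] $\varphi$ sends elements of weight $\xi$ to elements of weight $\psi\xi$, and
\begin{equation}
\label{eq:gpsi}
(q')^{(\eta,\xi)}=q^{(g\eta,\psi\xi)}\qquad(\eta\in Y',\ \xi\in X').
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:units} gives $g$. By (R2) and (R3), the largest commutative quotient of $U$ is the group algebra of $Y/2Q$. The unit $K_\eta$ becomes a scalar there exactly when $\eta\in2Q$, and that scalar is $1$. This gives (ii) and the second assertion of (i). The weight spaces of $U$ are the joint eigenspaces for conjugation by units. Every $\xi\in X$ occurs as a weight, since $U$ is a domain. This gives (iii).
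\end{proof}

\section{A factorization of the Drinfeld pairing}

In this section $(A,Y)$ is salient, so $\bar\gamma\ne0$ for nonzero $\gamma\in Q_+$. We fix $\theta\in X^*$ and a character $\lambda:Y\to\F^\times$ such that
\begin{equation}
\label{eq:generic}
\lambda(\gamma)^2\ne1\qquad(0\ne\gamma\in Q_+).
\end{equation}
For example, $\lambda(\eta)=q^{\ell(\eta)}$ will do if $\ell\in\Hom(Y,\Z)$ is positive on the simple roots.

\begin{definition} \rm
A $U$-module $V$ is a \emph{$(\lambda,\theta)$-module} if $V=\bigoplus_{\xi\in X}V[\xi]$, where $K_\eta$ acts on $V[\xi]$ as $\lambda(\eta)q^{(\eta,\xi)}$, the space $V[0]$ has dimension $1$, and $V[\xi]=0$ whenever $\xi\ne0$ and $\theta(\xi)\ge0$.
\end{definition}

We will show that such a module cannot exist if $\theta$ vanishes on a root. The following algebra is used in the proof.

\begin{definition} \rm
Let $\A_\gamma$ be the space of bilinear forms on $U^+_\gamma\times U^-_{-\gamma}$, extended by zero to $U^+\times U^-$. Put $\A=\prod_{\gamma\in Q_+}\A_\gamma$, with the product
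\[
(ab)(x,y)=\sum q^{-(|x_{(1)}|,|x_{(2)}|)}\,a(x_{(1)},y_{(1)})\,b(x_{(2)},y_{(2)}).
\]
This is an associative algebra with $\A_\beta\A_\gamma\subseteq\A_{\beta+\gamma}$ and $\A_0=\F1$. It contains $\tau$. For $a=\sum a_\gamma$ put
\[
a^{\lambda}=\sum\lambda(\gamma)a_\gamma,\qquad a^{1/\lambda}=\sum\lambda(\gamma)^{-1}a_\gamma.
\]
Both operations are automorphisms of $\A$. By a \emph{graded subalgebra} we mean a unital subalgebra that is a product of subspaces of the $\A_\gamma$.
\end{definition}

\begin{lemma}
\label{lem:solve}
Let $b,c\in\A$ have constant term $1$. There is a unique $a\in\A$ with constant term $1$ such that $a^{1/\lambda}b=c\,a^\lambda$. It lies in every graded subalgebra that contains $b$ and $c$.
\end{lemma}

\begin{proof}
In degree $\gamma\ne0$ the equation reads
\[
\bigl(\lambda(\gamma)-\lambda(\gamma)^{-1}\bigr)a_\gamma
=\sum_{\beta}\bigl(\lambda(\beta)^{-1}a_\beta b_{\gamma-\beta}-\lambda(\beta)c_{\gamma-\beta}a_\beta\bigr),
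\]
where $\beta\in Q_+$ and $0\ne\gamma-\beta\in Q_+$. By (\ref{eq:generic}) it can be solved uniquely by induction on height.
\end{proof}

\begin{definition} \rm
Let $J_+$ be the right ideal of $U^+$ generated by the spaces $U^+_\gamma$ with $\gamma\ne0$ and $\theta(\gamma)\le0$. Let $J_-$ be the left ideal of $U^+$ generated by the spaces $U^+_\gamma$ with $\gamma\ne0$ and $\theta(\gamma)\ge0$. Put
\[
\A_\pm=\{a\in\A\mid a(J_\pm,U^-)=0\}.
\]
\end{definition}

\begin{lemma}
\label{lem:sub}
$\A_+$ and $\A_-$ are graded subalgebras of $\A$.
\end{lemma}

\begin{proof}
Let $x\in U^+_\gamma$ with $\gamma\ne0$ and $\theta(\gamma)\ge0$. In each term of $r(x)$, at least one factor has a nonzero degree on which $\theta\ge0$. By (\ref{eq:r}) it follows that $r(J_-)\subseteq J_-\otimes U^++U^+\otimes J_-$. Hence $\A_-$ is closed under multiplication. It is graded and contains $1$ because $J_-$ is graded and has no component of degree $0$. The argument for $\A_+$ is the same.
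\end{proof}

\begin{lemma}
\label{lem:factor}
If a $(\lambda,\theta)$-module exists, then $\tau=\tau_+\tau_-$ with $\tau_\pm\in\A_\pm$.
\end{lemma}

\begin{proof}
Let $V$ be such a module and let $v$ span $V[0]$. For $u\in U$ let $f(u)v$ be the component of $uv$ in $V[0]$. Define $b,c\in\A$ by
\[
b(x,y)=f(yx),\qquad c(x,y)=f(xy)\qquad(x\in U^+_\gamma,\ y\in U^-_{-\gamma}).
\]
Both have constant term $1$. Let $z\in U^+_\gamma$ with $\gamma\ne0$. If $\theta(\gamma)\ge0$, then $V[\bar\gamma]=0$, so $zv=0$. If $\theta(\gamma)\le0$, then $V[-\bar\gamma]=0$, so $f(zU)=0$. Thus $b\in\A_-$ and $c\in\A_+$.

Apply $f$ to (\ref{eq:double}) with $|x|=|y|$. In a nonzero term on either side we have $|x_{(1)}|=|y_{(1)}|=:\beta$ and $|x_{(2)}|=|y_{(2)}|=:\gamma$. On the left, $K_{-\beta}$ acts on $x_{(2)}v$ as $\lambda(\beta)^{-1}q^{-(\beta,\gamma)}$. On the right, $K_\gamma$ acts on $y_{(1)}v$ as $\lambda(\gamma)q^{-(\beta,\gamma)}$. Therefore
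\begin{equation}
\label{eq:main}
\tau^{1/\lambda}\,b=c\,\tau^\lambda.
\end{equation}
By Lemmas \ref{lem:solve} and \ref{lem:sub} there are $\tau_\pm\in\A_\pm$ with constant term $1$ such that $\tau_-^{1/\lambda}b=\tau_-^\lambda$ and $\tau_+^{1/\lambda}=c\,\tau_+^\lambda$. Then
\[
(\tau_+\tau_-)^{1/\lambda}\,b=\tau_+^{1/\lambda}\tau_-^\lambda=c\,(\tau_+\tau_-)^\lambda.
\]
Comparing with (\ref{eq:main}), the uniqueness in Lemma \ref{lem:solve} gives $\tau=\tau_+\tau_-$.
\end{proof}

\begin{lemma}
\label{lem:split}
If a $(\lambda,\theta)$-module exists, then the map
\[
\rho:U^+\longrightarrow(U^+/J_+)\otimes(U^+/J_-)
\]
induced by $r$ is bijective.
\end{lemma}

\begin{proof}
If $\rho(x)=0$, then $\tau(x,U^-)=0$ by Lemma \ref{lem:factor}, so $x=0$ by Lemma \ref{lem:nondeg}.

For surjectivity, let $x,z\in U^+$ be homogeneous. By (\ref{eq:r}), $r(zx)$ is a linear combination of the terms $z_{(1)}x_{(1)}\otimes z_{(2)}x_{(2)}$. Such a term has nonzero image only if $|z_{(1)}|=0$ or $\theta(|z_{(1)}|)>0$, and also $|x_{(2)}|=0$ or $\theta(|x_{(2)}|)<0$. Its first factor has degree $|x|+|z_{(1)}|-|x_{(2)}|$. Hence $\rho(zx)$ is the image of $q^{(|z|,|x|)}x\otimes z$, plus terms whose first factor has a degree $\beta$ with $\theta(\beta)>\theta(|x|)$. For a fixed total degree only finitely many $\beta$ occur. Descending induction on $\theta(|x|)$ shows that the image of $x\otimes z$ lies in $\rho(U^+)$.
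\end{proof}

\begin{theorem}
\label{thm:wall}
If a $(\lambda,\theta)$-module exists, then $\theta(\gamma)\ne0$ for every root $\gamma$.
\end{theorem}

\begin{proof}
Let $H$ be the series (\ref{eq:hilb}), and let $H_\pm$ be the Hilbert series of $U^+/J_\pm$. By Lemma \ref{lem:split}, $\log H=\log H_++\log H_-$. The series $H_\pm-1$, and hence $\log H_\pm$, involve only those $e^\gamma$ with $\pm\theta(\gamma)>0$. So $\log H$ has no term $e^\gamma$ with $\theta(\gamma)=0$. On the other hand
\[
\log H=\sum_{\gamma\in\Delta_+}\sum_{m\ge1}\frac{\mult\gamma}{m}\,e^{m\gamma}
\]
has a positive coefficient at every positive root.
\end{proof}

\section{Salient data}

In this section we fix an isomorphism $\varphi:U'\to U$ and assume that both data are salient. Let $g$ and $\psi$ be as in Lemma \ref{lem:g}.

The \emph{Tits cone} in $\Hom(Q,\R)$ is the union of the $W$-translates of $\{\theta\mid\theta(\alpha_i)\ge0\text{ for all }i\}$. We use the following facts \cite[Props. 3.12, 5.8]{kac}. The Tits cone is convex. In finite type it is the whole space. In affine type it contains every $\theta$ with $\theta(\delta)>0$. In indefinite type its closure consists of the $\theta$ that are nonnegative on all positive imaginary roots.

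\begin{lemma}
\label{lem:chamber}
Let $O$ be a nonempty open convex subset of $X^*$, and suppose that no element of $O$ vanishes on a root. Then $O\subseteq\pm wC$ for some sign and some $w\in W$.
\end{lemma}

\begin{proof}
Each root has constant sign on $O$. So it suffices to take $\theta\in O$ and show that $\theta$ or $-\theta$ lies in the Tits cone. This is clear in finite and affine type. Assume that $A$ is indefinite.

Choose $\theta_0\in C$ and $t>0$ such that the segment from $\theta-t\theta_0$ to $\theta+t\theta_0$ lies in $O$. Then
\begin{equation}
\label{eq:gap}
|\theta(\gamma)|>t\,\theta_0(\gamma)\qquad(\gamma\in\Delta_+).
\end{equation}
By \cite[Thm. 4.3]{kac} there is $\zeta\in Q_+$ of full support with $(\zeta,\alpha_i)\le0$ for all $i$. Then $w\zeta-\zeta\in Q_+$ for all $w\in W$. Let $\beta,\gamma$ be positive imaginary roots and let $k,l\in\Z_{\ge0}$. Since $W$ preserves the set of positive imaginary roots, every $W$-conjugate of $k\beta+l\gamma+\zeta$ lies in $Q_+$ and has full support. A conjugate of least height pairs nonpositively with each $\alpha_i$, so it is a root by \cite[Thm. 5.4]{kac}. Thus $k\beta+l\gamma+\zeta\in\Delta_+$.

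If $\theta(\beta)>0>\theta(\gamma)$, we can let $k,l\to\infty$ with $k\theta(\beta)+l\theta(\gamma)$ bounded, which contradicts (\ref{eq:gap}). So, after changing the sign of $\theta$ if necessary, $\theta$ is positive on all positive imaginary roots. By (\ref{eq:gap}) so is $\theta-t\theta_0$, which therefore lies in the closure of the Tits cone. Since $\theta_0$ is an interior point of this convex cone, $\theta$ belongs to it.
\end{proof}

\begin{lemma}
\label{lem:rays}
After composing $\varphi$ with a product of the automorphisms $T_i$ and $\omega$, and renumbering, we have $\psi\bar\alpha'_i=c_i\bar\alpha_i$ with $c_i>0$ for $1\le i\le n$.
\end{lemma}

\begin{proof}
Use $\psi$ to identify $X'$ with $X$, so that $C$ and $C'$ are nonempty open convex subsets of $X^*$. Take $\lambda$ as in (\ref{eq:generic}) and regard it as a character of $U^0$. Let $V$ be the Verma module of $U'$ with highest weight $\lambda\circ\varphi$, viewed as a $U$-module through $\varphi^{-1}$. It is a $(\lambda,\theta)$-module for every $\theta\in C'$. By Theorem \ref{thm:wall} and Lemma \ref{lem:chamber}, $C'\subseteq\pm wC$. After the stated composition we may assume $C'\subseteq C$.

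The same argument applied to $\varphi^{-1}$ shows that every root of $A'$ has constant sign on $C$. Hence $C=C'$. Passing to dual cones, the $\bar\alpha_i$ and the $\bar\alpha'_j$ generate the same convex cone in $X\otimes\R$, and this cone contains no line.

The functional $(\alpha_i,\cdot)$ is positive on $\bar\alpha_i$ and nonpositive on the other $\bar\alpha_j$. So no $\bar\alpha_i$ lies in the cone generated by the others. It follows that the $\bar\alpha_i$ span distinct rays, which are exactly the extreme rays of the cone. The same holds for the $\bar\alpha'_j$.
\end{proof}

\begin{proposition}
\label{prop:salient}
We have $g=\pm wg_0$, where $w\in W$, the map $g_0$ sends the simple roots of $A'$ onto those of $A$, and for some $\varepsilon\in\{1,-1\}$
\begin{equation}
\label{eq:goal}
(q')^{(\eta,\gamma)}=q^{\varepsilon(g_0\eta,\,g_0\gamma)}\qquad(\eta\in Y',\ \gamma\in Q').
\end{equation}
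\end{proposition}

\begin{proof}
Normalize $\varphi$ as in Lemma \ref{lem:rays}. This multiplies $g$ by an element of $\pm W$. Fix $i$ and take any $\ell\in\Hom(Y,\Z)$ with $\ell(\alpha_i)=0$. Let $M=U^-v$ be the Verma module of $U$ with $K_\eta v=q^{\ell(\eta)}v$, and measure weights relative to that of $v$. Each $\varphi(E'_j)$ kills $v$ for reasons of weight, so $M=\varphi(U'^-)v$.

Consider the sum of the weight spaces of $M$ whose weights lie in $\R\bar\alpha_i$. Because the ray through $\bar\alpha_i$ is extreme, this sum has the basis $F_i^mv$ $(m\ge0)$, and it is also spanned by the vectors $\varphi(F'_i)^mv$. In particular $\varphi(F'_i)v\ne0$, so $c_i$ is an integer. Also $mc_i=1$ for some integer $m$. Thus $c_i=1$, and $\varphi(F'_i)v$ is a multiple of $F_iv$.

Since $K_iv=v$, the vector $F_iv$ generates a proper submodule of $M$. Hence $\varphi(E'_iF'_i)v=0$. By (R3) and Lemma \ref{lem:g}(i) this says $q^{2\ell(g\alpha'_i)}=1$, so $\ell(g\alpha'_i)=0$. As $\ell$ was arbitrary, $g\alpha'_i$ is a rational multiple of $\alpha_i$. By Lemma \ref{lem:g}(ii), $g\alpha'_i=\varepsilon_i\alpha_i$ with $\varepsilon_i=\pm1$.

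Equation (\ref{eq:gpsi}) now reads $(q')^{(\eta,\alpha'_j)}=q^{(g\eta,\alpha_j)}$. Taking $\eta=\alpha'_i$ and using the symmetry of the forms, we get $\varepsilon_i=\varepsilon_j$ whenever $A_{ij}\ne0$. Since $A$ is indecomposable, the $\varepsilon_i$ have a common value $\varepsilon$. The map $g_0=\varepsilon g$ has the required properties.
\end{proof}

\section{Quantum affine algebras}

In this section we fix an isomorphism $\varphi:U'\to U$ and assume that $A$ is affine with $(Y,\delta)=0$. We make no assumption on $(A',Y')$. Our aim is again the conclusion of Proposition \ref{prop:salient}. It is unaffected by extension of scalars, so we take $\F$ algebraically closed. Every character of $Q$ then extends to $Y$.

Here $X=Q/\Z\delta$. The form is positive definite on $X\otimes\R$, and $W$ acts irreducibly on this space. Put
\[
h_j=g\alpha'_j\in Q,\qquad\beta_j=\psi\bar\alpha'_j\in X,\qquad p_j=(h_j,\beta_j).
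\]
By (\ref{eq:gpsi}) we have $(q'_j)^2=q^{p_j}$, so $p_j\ne0$. Let $U(j)$ be the copy of $U_{q'_j}(\mathfrak{sl}_2)$ in $U$ generated by $\varphi(E'_j)$, $\varphi(F'_j)$ and $\varphi(K'_j)^{\pm1}$.

We need two facts about $U_t(\mathfrak{sl}_2)$ for $t$ not a root of unity \cite[Ch. 2]{jantzen}. If $E$ and $F$ act locally nilpotently on a module, then every eigenvalue of $K$ has the form $\kappa t^m$ with $\kappa=\pm1$ and $m\in\Z$. If the module is finite-dimensional, then $\kappa t^m$ and $\kappa t^{-m}$ have the same multiplicity.

\begin{lemma}
\label{lem:parallel}
For each $j$ the vectors $\bar h_j$ and $\beta_j$ are nonzero and proportional.
\end{lemma}

\begin{proof}
They are nonzero because $p_j\ne0$. In every affine type, the level-zero fundamental modules of the generic algebra are finite-dimensional, irreducible and nontrivial, and have a global basis \cite[Thm. 5.17]{kashiwara}. Specializing one of them at $q$, we get a finite-dimensional $U_q(A,Q)$-module $V=\bigoplus_\mu V_\mu$, where $\mu\in X\otimes\R$ and $K_\gamma$ acts on $V_\mu$ as $q^{(\gamma,\mu)}$. The multiset of weights is $W$-invariant, is not concentrated at $0$, and lies in one coset $\mu_0+X$, with $\mu_0$ a weight. Extend the character $q^{(\cdot,\mu_0)}$ of $Q$ to a character $\lambda$ of $Y$. Letting $K_\eta$ act on $V_{\mu_0+\xi}$ as $\lambda(\eta)q^{(\eta,\xi)}$ makes $V$ a $U$-module.

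The operator $\xi\mapsto\sum_\mu(\dim V_\mu)(\xi,\mu)\mu$ on $X\otimes\R$ is nonzero and symmetric, and it commutes with $W$. So it is a nonzero scalar $a$.

For a weight $\mu$, the sum $\bigoplus_{k\in\Z}V_{\mu+k\beta_j}$ is a $U(j)$-module, and $\varphi(K'_j)$ has distinct eigenvalues on its summands. If its eigenvalue on $V_\mu$ is $\pm(q'_j)^m$, then squaring gives $m=2(h_j,\mu)/p_j$. Hence the multiset of weights is invariant under
\[
\sigma(\mu)=\mu-\frac{2(h_j,\mu)}{p_j}\,\beta_j.
\]
Since $(h_j,\sigma\mu)=-(h_j,\mu)$, we obtain
\[
a\bar h_j=\sum_\mu(\dim V_\mu)(h_j,\mu)\,\mu
=\frac12\sum_\mu(\dim V_\mu)(h_j,\mu)(\mu-\sigma\mu)\in\R\beta_j.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:similar}
There is $\varepsilon\in\{1,-1\}$ such that $\beta_j=\varepsilon\bar h_j$ for all $j$, and
\begin{equation}
\label{eq:similar}
(q')^{(\eta,\gamma)}=q^{\varepsilon(g\eta,g\gamma)}\qquad(\eta\in Y',\ \gamma\in Q').
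\end{equation}
The map $g$ multiplies the pairing by a positive constant. In particular $A'$ is affine, $g\delta'=\pm\delta$, and $(Y',\delta')=0$.
\end{lemma}

\begin{proof}
Write $\beta_j=\varepsilon_j\bar h_j$ with $\varepsilon_j\in\R$. By (\ref{eq:gpsi}) we have $(h_i,\beta_j)=(h_j,\beta_i)$, and this number is nonzero when $A'_{ij}\ne0$. Since $A'$ is indecomposable, the $\varepsilon_j$ have a common value $\varepsilon$. By Lemma \ref{lem:g}, the $\beta_j$ and the $\bar h_j$ both generate $X$, so $\varepsilon=\pm1$. Now (\ref{eq:similar}) follows from (\ref{eq:gpsi}).

Put $k=(h_1,h_1)>0$ and $l=(\alpha'_1,\alpha'_1)>0$, so that $(q')^l=q^{\varepsilon k}$. Raising (\ref{eq:similar}) to the $k$th power gives $k(\eta,\gamma)=l(g\eta,g\gamma)$. Thus the form on $Q'$ is positive semidefinite with radical $\Z g^{-1}\delta$, and the last assertions follow.
\end{proof}

\begin{lemma}
\label{lem:real}
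Each $h_j$ is a real root of $A$.
\end{lemma}

\begin{proof}
For $\gamma\in Q$ let $k_i(\gamma)$ be the coefficient of $\alpha_i$ in $\gamma$. In affine type, an element $h\in Q$ with $(h,h)>0$ is a real root if and only if
\begin{equation}
\label{eq:integral}
k_i(h)\,(\alpha_i,\alpha_i)\in(h,h)\,\Z\qquad(1\le i\le n);
\end{equation}
see \cite[Prop. 5.10]{kac}. We verify this condition for $h_j$.

Fix $i$. Let $L=\bigoplus_{\gamma\in Q_+}L_{-\gamma}$ be the graded simple quotient of a Verma module of $U$ whose generator $v$ satisfies $K_\gamma v=q_i^{k_i(\gamma)}v$ for $\gamma\in Q$. This is an integrable module whose highest weight is the $i$th fundamental weight \cite[\S3.5]{lusztig}. Its set of weights is $W$-invariant, so, as in \cite[Prop. 11.4]{kac}, no weight has greater square length than the highest one. In other words
\begin{equation}
\label{eq:parab}
(\gamma,\gamma)\le2d_ik_i(\gamma)\qquad\text{whenever }L_{-\gamma}\ne0.
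\end{equation}

The element $\varphi(E'_j)$ is a finite sum of homogeneous elements, whose degrees all have image $\beta_j$ in $X$. Apply its $N$th power to a fixed homogeneous vector of $L$. For each degree $-\gamma$ that can occur, $(\gamma,\gamma)=N^2(\beta_j,\beta_j)+O(N)$ and $k_i(\gamma)=O(N)$, uniformly in $\gamma$. By (\ref{eq:parab}) the result is zero for large $N$. So $\varphi(E'_j)$ acts locally nilpotently on $L$, and likewise $\varphi(F'_j)$.

It follows that the eigenvalue $\pm q_i^{k_i(h_j)}$ of $\varphi(K'_j)$ on $v$ is, up to sign, an integral power of $q'_j$. Squaring gives $2d_ik_i(h_j)\in p_j\Z$. Since $p_j=\varepsilon(h_j,h_j)$, this is (\ref{eq:integral}).
\end{proof}

\begin{proposition}
\label{prop:affine}
The conclusion of Proposition \ref{prop:salient} holds for $\varphi$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:similar} and \ref{lem:real}, on $Q$ the map $gs'_jg^{-1}$ is the reflection in the real root $h_j$, so it belongs to $W$. Hence $g$ maps real roots to real roots. By Lemma \ref{lem:similar} the same reasoning applies to $\varphi^{-1}$. Thus $g$ is a bijection between the two sets of real roots.

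Define $\theta\in\Hom(Q,\R)$ by $\theta(h_j)=1$ for all $j$. Then $\theta$ vanishes on no real root, and $\theta(\delta)\ne0$ because $g\delta'=\pm\delta$. So $\theta$ or $-\theta$ lies in the Tits cone. After multiplying $g$ by an element of $\pm W$, which does not affect (\ref{eq:similar}), we may assume that $\theta(\alpha_i)>0$ for all $i$. Now each $h_j$ is a positive root of $A$, and each $g^{-1}\alpha_i$ is a positive root of $A'$. The bases $\{h_j\}$ and $\{\alpha_i\}$ of $Q$ generate the same monoid, so they coincide.
\end{proof}

\section{The proofs of Theorems \ref{thm:iso} and \ref{thm:conj}}

\noindent{\bf Proof of Theorem \ref{thm:conj}.}
Let $g$ be as in Lemma \ref{lem:g}. If both data are salient, then Proposition \ref{prop:salient} applies. Otherwise $A$ is affine and $(Y,\delta)=0$. This follows from Lemma \ref{lem:salient}, together with Lemma \ref{lem:similar} for $\varphi^{-1}$ in case $(A',Y')$ is not salient. Then Proposition \ref{prop:affine} applies. In either case $g=\pm wg_0$, where $g_0$ satisfies (\ref{eq:goal}) and, after renumbering, $g_0\alpha'_i=\alpha_i$.

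By (\ref{eq:goal}) we have $(q'_i)^2=q_i^{2\varepsilon}$ and $(q'_i)^{A'_{ij}}=q_i^{\varepsilon A_{ij}}$. Squaring the second equation gives $A'=A$, and so $d'_i=d_i$. Since the $d_i$ are relatively prime, the first equation gives
\begin{equation}
\label{eq:kappa}
q'=\kappa q^\varepsilon\qquad\text{with }\kappa=\pm1.
\end{equation}
Squaring (\ref{eq:goal}) now shows that $(\eta,\gamma)=(g_0\eta,g_0\gamma)$. Thus $g_0$ is an isomorphism of data. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:iso}.}
Clearly (ii) implies (i). Assume (i). We have just shown that the data are isomorphic and that (\ref{eq:kappa}) holds. By (\ref{eq:goal}), $\kappa^{(\eta,\gamma)}=1$ for all $\eta$ and $\gamma$. This proves (iii).

Assume (iii), identify the two data, and write $q'=\kappa q^\varepsilon$. Put $\kappa_i=\kappa^{d_i}$. Then
\[
(q')^{(\eta,\gamma)}=q^{\varepsilon(\eta,\gamma)},\qquad
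q'_i-(q'_i)^{-1}=\varepsilon\kappa_i(q_i-q_i^{-1}).
\]
The coefficients in (R4) are the same for $q$ and $q'$. Indeed they differ by the factor $\kappa_i^{k(1-A_{ij}-k)}$, and if $\kappa_i=-1$ then $d_i$ is odd and $A_{ij}$ is even. Send $K'_\eta$ to $K_\eta$, and send
\begin{align*}
E'_i&\mapsto E_i,&F'_i&\mapsto\kappa_iF_i&&\text{if }\varepsilon=1,\\
E'_i&\mapsto F_iK_i,&F'_i&\mapsto\kappa_iK_i^{-1}E_i&&\text{if }\varepsilon=-1.
\end{align*}
For $\varepsilon=1$ all relations are visibly preserved. For $\varepsilon=-1$, relations (R1) and (R2) are clear, and (R3) follows from
\[
[F_iK_i,\,K_j^{-1}E_j]=q^{(\alpha_i-\alpha_j,\alpha_j)}\,[F_i,E_j]\,K_iK_j^{-1}.
\]
A monomial of degree $\gamma$ in the $E'_i$ is sent to the same monomial in the $F_i$, times $K_\gamma$, times a scalar. Since the form is symmetric, this scalar depends only on $\gamma$. Hence (R4) is preserved, and similarly (R5).

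In both cases the resulting homomorphism respects the coproduct on generators. Composing it in either order with the analogous homomorphism $U\to U'$ rescales the generators. So it is an isomorphism of Hopf algebras, and (ii) holds. \hfill$\Box$

\section{Automorphisms of $\U$}

Let $\Gamma$ be the automorphism group of the datum $(A,Y)$. It acts on $U$ by permuting the generators. Let $\Xi$ be the group of characters $c:Y\to\F^\times$ with $c(\alpha_i)=\pm1$ for all $i$. It acts on $U$ by $K_\eta\mapsto c(\eta)K_\eta$, $E_i\mapsto c(\alpha_i)E_i$, $F_i\mapsto F_i$.

\begin{theorem}
\label{thm:aut}
Every algebra automorphism of $U$ preserves $U^0$, and the following hold.
\begin{enumerate}
\item[(i)] The automorphisms of $Y$ induced by algebra automorphisms of $U$ are exactly the maps $\pm wg_0$ with $w\in W$ and $g_0\in\Gamma$.
\item[(ii)] The automorphism group of $U$ is generated by $T_1,\ldots,T_n$, $\omega$, $\Gamma$, $\Xi$, and the automorphisms that fix $U^0$ pointwise.
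\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:units}. By Theorem \ref{thm:conj} every induced map has the form given in (i), and each such map is induced by a product of the $T_i$, $\omega$ and an element of $\Gamma$. An automorphism that induces the identity on $Y$ sends $K_\eta$ to $c(\eta)K_\eta$ for a character $c$, and $c\in\Xi$ by Lemma \ref{lem:g}(i). This proves (ii).
\end{proof}

\begin{remark} \rm
We have not determined the group of automorphisms that fix $U^0$ pointwise. It contains the squares $T_i^2$ and their conjugates, so it is larger than the group of rescalings of the generators.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ac} J. Alev and M. Chamarie, D\'erivations et automorphismes de quelques alg\`ebres quantiques, \emph{Comm. Algebra} 20 (1992), 1787--1802.

\bibitem{aah} N. Andruskiewitsch, I. Angiono and I. Heckenberger, On finite GK-dimensional Nichols algebras of diagonal type, \emph{Contemp. Math.} 728 (2019), 1--23.

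\bibitem{cm} W. Chin and I. M. Musson, The coradical filtration for quantized enveloping algebras, \emph{J. London Math. Soc.} 53 (1996), 50--62.

\bibitem{jantzen} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Amer. Math. Soc., 1996.

\bibitem{kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{kashiwara} M. Kashiwara, On level-zero representations of quantized affine algebras, \emph{Duke Math. J.} 112 (2002), 117--175.

\bibitem{kt} S. M. Khoroshkin and V. N. Tolstoy, Universal $R$-matrix for quantized (super)algebras, \emph{Comm. Math. Phys.} 141 (1991), 599--617.

\bibitem{ly} L.-B. Li and J.-T. Yu, Isomorphisms and automorphisms of quantum groups, arXiv:0910.1713.

\bibitem{lusztig} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{negut} A. Negu\c{t}, Quantum toroidal and shuffle algebras, \emph{Adv. Math.} 372 (2020), 107288.

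\bibitem{pk} D. H. Peterson and V. G. Kac, Infinite flag varieties and conjugacy theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 80 (1983), 1778--1782.

\bibitem{tan1} T. Tanisaki, Killing forms, Harish-Chandra isomorphisms, and universal $R$-matrices for quantum algebras, \emph{Internat. J. Modern Phys. A} 7, Suppl. 1B (1992), 941--961.

\bibitem{tan2} T. Tanisaki, Characters of integrable highest weight modules over a quantum group, \emph{Contemp. Math.} 695 (2017).

\bibitem{tw} P. Tingley and B. Webster, Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras, \emph{Compos. Math.} 152 (2016), 1648--1696.

\bibitem{xi} N. Xi, Isomorphisms between two quantized enveloping algebras of the same type, arXiv:1001.0531.

\bibitem{yakimov} M. Yakimov, Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture, \emph{Selecta Math.} 20 (2014), 421--464.

\end{thebibliography}

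\end{document}
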